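\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, total={6.3in, 8.5in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand\dn{{\downarrow}}
\newcommand\up{{\uparrow}}
\newcommand\fs[1]{\|#1\|}
\newcommand\vf{\varphi}
\newcommand\emp{\varnothing}
\newcommand\se{\subseteq}
\newcommand\sm{\setminus}
\newcommand\clA{\mathcal{A}}
\newcommand\clB{\mathcal{B}}
\newcommand\clC{\mathcal{C}}
\newcommand\clK{\mathcal{K}}
\newcommand\Int{\mathrm{Int}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Log}{Log}
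\DeclareMathOperator{\Lad}{Lad}
\DeclareMathOperator{\Fac}{Fac}

\title{A Criterion for Finite Implication Depth of Intermediate Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For modal logics above K4, finite height, finite modal depth, and local tabularity are the same property. For intermediate logics, the three corresponding properties are different. We characterize the middle one, finite implication depth, also known as uniform local tabularity.

An intermediate logic has finite implication depth iff it contains one of the formulas $S_n$, which are weakenings of the finite height formulas, and iff it is valid in only finitely many posets from an explicit family of width two. We deduce that the maximal logics of infinite implication depth correspond bijectively to minimal binary subshifts. We also deduce that for finitely axiomatized logics, finite implication depth is decidable, and in fact coNEXPTIME-complete.
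\end{abstract}

\maketitle

\section{Introduction}

This paper is about intermediate logics in which the nesting of implications can be bounded. A logic $L$ has {\em finite implication depth}, if there is a number $d$ such that every formula is equivalent in $L$ to a formula with at most $d$ nested implications. Such a logic is {\em locally tabular}: its finitely generated algebras are finite. Since $d$ does not depend on the number of variables, these logics are also called {\em uniformly locally tabular} \cite{Alm}.

\smallskip
In the transitive modal case, the situation is completely understood. By the theorems of Segerberg \cite{Seg} and Maksimova \cite{Maks}, a logic above K4 is locally tabular exactly when it contains a formula of finite height. Shehtman \cite{Sheh} showed that these logics also have finite modal depth. Shapirovsky \cite{Shap} extended the equivalence of the three properties to the logics above wK4.

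For intermediate logics, the equivalence fails. Logics of finite height have finite implication depth, but so does the G\"odel--Dummett logic LC of all chains \cite{Sheh}. Answering a question of Shehtman, Almeida \cite{Alm} found a locally tabular intermediate logic of infinite implication depth. Thus the modal criterion has two possible intuitionistic counterparts: one for local tabularity, and one for finite implication depth.

The lack of an axiomatic criterion of the first kind is pointed out in \cite{Shap}, and there are serious obstacles to it. There is a continuum of pre-locally tabular intermediate logics \cite{Mar}, and local tabularity is not implied by the finiteness of the $k$-variable fragment for any fixed $k$ \cite{HQ}. A systematic study of the second property began in \cite{Alm}, which is the work closest to ours. It axiomatizes the least logics of implication depth $d$ for $d\leq 3$, and gives an example of a logic which is maximal among the logics of infinite implication depth.

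\smallskip
We give a criterion of the second kind for all intermediate logics. Like the modal criterion, it has an axiomatic and a semantic form. In the axiomatic form, the finite height formulas are replaced with weaker formulas $S_n$. In the semantic form, long chains are replaced with long {\em ladders}, which are posets of width two indexed by binary words. Infinite versions of some ladders are known from another context: they occur in the study of non-surjective epimorphisms of Heyting algebras \cite{BMR,MW}.

Section \ref{sec:prel} fixes the notation. In Section \ref{sec:crit} we state the criterion, Theorem \ref{thm:main}, and prove that ladders are obstacles to finite implication depth. Section \ref{sec:suff} contains the main argument, which shows that there are no other obstacles. In Section \ref{sec:max} we describe all maximal logics of infinite implication depth (Theorem \ref{thm:max}). In Section \ref{sec:dec} we show that finite implication depth is a decidable property of finitely axiomatized logics, and find its complexity (Theorem \ref{thm:dec}).

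\section{Terminology and notation}\label{sec:prel}

Our general references are \cite{CZ} for intermediate logics and \cite{Esa} for duality.

\subsection{Logics and implication depth}
{\em Formulas} are built from variables and $\bot,\top$ using $\wedge,\vee,\to$. A {\em logic} is a set of formulas that includes the intuitionistic logic $\Int$ and is closed under modus ponens and substitution. The least logic containing $\vf$ is denoted by $\Int+\vf$.

The {\em implication depth} $\id\vf$ is the maximal number of nested implications in $\vf$. For a logic $L$, put
$$\id_L\vf=\min\{\id\psi\mid \vf\leftrightarrow\psi\in L\},\qquad \id L=\sup\{\id_L\vf\mid \vf\text{ is a formula}\}.$$
Here we may assume that $\psi$ contains only variables of $\vf$, since the others can be replaced with $\bot$.

\subsection{Esakia spaces}
For a subset $W$ of a poset, $\dn W$ and $\up W$ are its downward and upward closures, and $\max W$ is the set of its maximal points. The set $W$ is {\em convex}, if $x\leq y\leq z$ and $x,z\in W$ imply $y\in W$. A poset is {\em rooted}, if it has a least point.

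An {\em Esakia space} is a compact partially ordered space such that whenever $x\not\leq y$, some clopen upset contains $x$ and not $y$, and $\dn W$ is clopen for each clopen $W$. Finite posets are Esakia spaces with the discrete topology. We use three standard facts \cite{Esa}.
\begin{enumerate}
\item Every Heyting algebra is isomorphic to the algebra of clopen upsets of an Esakia space.
\item Every point of a closed set $W$ is below a point of $\max W$.
\item For each point $x$, the subspace $\up x$ is an Esakia space, and restriction to $\up x$ is a surjective homomorphism of the algebras of clopen upsets.
\end{enumerate}

\smallskip
\noindent{\bf Convention}. By a {\em downset} we always mean a clopen downset.
\smallskip

The clopen convex sets are exactly the differences of downsets: if $C$ is clopen and convex, then $\dn C\sm C$ is a downset.

It will be convenient to record where formulas are {\em false}. So a {\em valuation} in a space $X$ assigns a downset $\fs{p}$ to each variable $p$, and we put $\fs{\bot}=X$, $\fs{\top}=\emp$,
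$$\fs{\vf\wedge\psi}=\fs{\vf}\cup\fs{\psi},\quad \fs{\vf\vee\psi}=\fs{\vf}\cap\fs{\psi},\quad \fs{\vf\to\psi}=\dn(\fs{\psi}\sm\fs{\vf}).$$
A formula $\vf$ is {\em true at} $x$, if $x\notin\fs{\vf}$. It is {\em valid} in $X$, in symbols $X\vDash\vf$, if $\fs{\vf}=\emp$ under every valuation. An {\em $L$-space} is an Esakia space in which $L$ is valid. If $X$ is an $L$-space, then so is each $\up x$. The dual space $X_L$ of the Lindenbaum algebra of $L$ is an $L$-space. It carries the {\em canonical valuation}, under which $\fs{\vf}=\fs{\psi}$ iff $\vf\leftrightarrow\psi\in L$.

\subsection{Implication depth via partitions}
The following is the intuitionistic version of the sequence of partitions used for modal depth in \cite[Section 6]{Shap}.

A {\em lattice on $X$} is a finite family $\clA$ of downsets that contains $\emp$ and $X$ and is closed under unions and intersections. Two points are in the same {\em cell of $\clA$}, if they belong to the same members of $\clA$. Every cell is the difference of two members of $\clA$, and every such difference is a union of cells. For a downset $K$, let $\clA[K]$ be the lattice generated by $\clA\cup\{K\}$.

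Let $\clA^+$ be the lattice generated by the sets $\dn C$, where $C$ is a cell of $\clA$. Equivalently, it is generated by the sets $\dn(K\sm K')$ with $K,K'\in\clA$. Hence $\clA\se\clA^+$, and $\clA\se\clB$ implies $\clA^+\se\clB^+$. Put $\clA^{(0)}=\clA$ and $\clA^{(t+1)}=(\clA^{(t)})^+$. If $\clA$ is generated by $\fs{p_1},\dots,\fs{p_k}$, then by induction on $t$,
\begin{equation}\label{eq:depth}
\clA^{(t)}=\{\fs{\vf}\mid \vf\text{ is a formula in }p_1,\dots,p_k\text{ and }\id\vf\leq t\}.
\end{equation}

\section{Ladders and the criterion for finite implication depth}\label{sec:crit}

\subsection{Criterion}
The intuitionistic formulas of finite height can be defined by $B_0=p_0$ and $B_n=p_n\vee(p_n\to B_{n-1})$. We keep this recursion, but weaken its first disjunct.

\begin{definition}
Put $S_0=\beta_0=p_0$, and for $n>0$,
$$S_n=\alpha_n\vee\beta_n,\quad\text{where}\quad \beta_n=p_n\to S_{n-1},\qquad \alpha_n=\beta_n\to(p_n\vee\beta_{n-1}).$$
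\end{definition}

\begin{definition}
Let $u=u_1\dots u_n$ be a word over $\{0,1\}$, $n\geq 0$. The {\em ladder} $\Lambda_u$ is the poset that consists of a greatest point $\mathbf t$, a least point $\mathbf r$, and two incomparable points $a_i,b_i$ of {\em level} $i$ for each $0\leq i\leq n$. For $i<j$, every point of level $j$ is below every point of level $i$, with one exception:
$$\text{if $u_i=0$, then $a_i$ and $a_{i-1}$ are incomparable.}$$
For a logic $L$, put $\Lad L=\{u\mid \Lambda_u\vDash L\}$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.2,yscale=.7,dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \i in {0,1,2,3}{
\node[dot,label=left:{$a_{\i}$}] (a\i) at (0,-\i) {};
\node[dot,label=right:{$b_{\i}$}] (b\i) at (1,-\i) {};}
\node[dot,label=right:{$\mathbf t$}] (t) at (.5,.9) {};
\node[dot,label=right:{$\mathbf r$}] (r) at (.5,-3.9) {};
\draw (a1)--(a0)--(t)--(b0)--(b1)--(b2)--(b3)--(r)--(a3);
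\draw (a0)--(b1)--(a2)--(b3);
\draw (b0)--(a1)--(b2)--(a3);
\end{tikzpicture}
\caption{The ladder $\Lambda_{100}$.}
\end{figure}

Ladders have width two. For $1\leq i\leq n$, we have
\begin{equation}\label{eq:ladder}
\dn a_{i-1}\cap\dn b_{i-1}=
\begin{cases}
\dn a_i\cup\dn b_i,&\text{if }u_i=1,\\
\dn b_i,&\text{if }u_i=0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For a logic $L$, the following are equivalent:
\begin{enumerate}[(a)]
\item $L$ has finite implication depth.
\item $L$ contains $S_n$ for some $n<\omega$.
\item $L$ is valid in only finitely many ladders.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:proof}.

\begin{example}
By induction, $B_n\to S_n\in\Int$. Also, $S_1$ is valid in every chain: there, if $\fs{\beta_1}\neq\emp$, then $\fs{\beta_1}=\fs{p_0}$, and so $\fs{\alpha_1}=\emp$. Thus the criterion covers both the logics of finite height and LC.
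\end{example}

\subsection{Necessary condition: no long ladders}

\begin{proposition}\label{prop:Sn}
If $|u|\geq n$, then $\Lambda_u\nvDash S_n$.
\end{proposition}
\begin{proof}
We may assume that $n>0$. Put $\fs{p_0}=\dn a_1\cup\dn b_1$, and $\fs{p_i}=\dn a_i$ for $1\leq i\leq n$. By induction on $i\geq 1$, using \eqref{eq:ladder}, we obtain in turn
$$\fs{\beta_i}=\dn b_i,\qquad \fs{p_i\vee\beta_{i-1}}=\dn a_i,\qquad \fs{\alpha_i}=\dn a_i.$$
Hence $\mathbf r\in\fs{S_n}$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\id L\leq d<\omega$ and $|u|\geq 2d+3$, then $\Lambda_u\nvDash L$.
\end{proposition}
\begin{proof}
Let $n=|u|$. Define an order-reversing map $\kappa$ from $\Lambda_u$ to the integers:
$$\kappa(\mathbf t)=-1,\quad \kappa(b_i)=i,\quad \kappa(a_0)=0,\quad \kappa(a_i)=i-u_i\ \ (i>0),\quad \kappa(\mathbf r)=n+1.$$
Put $Z_j=\kappa^{-1}(j)$. Let $\clA$ be the lattice generated by $\dn a_0$ and all sets $\{x\mid\kappa(x)\geq j\}$.

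First, each $\dn a_i$ belongs to some $\clA^{(t)}$. This follows by induction on $i$. Indeed, if $u_i=0$, then $\{a_i\}=Z_i\sm\dn a_{i-1}$. If $u_i=1$, then
$$\{b_{i-1}\}=Z_{i-1}\sm\dn a_{i-1},\qquad \{a_i\}=Z_{i-1}\cap\dn a_{i-1}\cap\dn b_{i-1}.$$

Next, by induction on $t$ we show:
\begin{equation}\label{eq:slow}
\text{if $2t+2\leq j\leq n$, then $Z_j$ is included in a cell of $\clA^{(t)}$.}
\end{equation}
For $t=0$, note that $Z_j\se\dn a_0$. For the step, let $j\geq 2t+4$, $x,y\in Z_j$, and $x\leq z$. It suffices to find $z'\geq y$ in the same cell of $\clA^{(t)}$ as $z$. The level of $y$ is at least $j$. If $\kappa(z)=j$, take $z'=y$, and if $\kappa(z)\in\{j-1,j-2\}$, take $z'=b_{\kappa(z)}$; in both cases the induction hypothesis applies. If $\kappa(z)\leq j-3$, then $z$ is $\mathbf t$ or has level at most $j-2$, and we take $z'=z$.

The points $a_n$ and $b_{\kappa(a_n)}$ are separated by $\dn a_n$. Since $\kappa(a_n)\geq 2d+2$, by \eqref{eq:slow} they are in the same cell of $\clA^{(d)}$. So $\dn a_n\in\clA^{(t)}\sm\clA^{(d)}$ for some $t$. By \eqref{eq:depth}, this is impossible in an $L$-space.
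\end{proof}

\section{Finding ladders in logics of infinite implication depth}\label{sec:suff}

Both the failure of (a) and the failure of (b) in Theorem \ref{thm:main} will lead to a certain infinite sequence of clopen sets, which we call a thread. We then build ladders along a thread, one level at a time.

\subsection{Signals}
A formula may have large depth for many simultaneous reasons. Our first aim is to extract a single sequence of sets, each of which is used to split the next one.

\begin{definition}\label{def:signal}
Let $N\leq\omega$. A {\em signal of length $N$} in an Esakia space consists of non-empty clopen convex sets $C_i$ and downsets $K_i$, $i<N$, such that the sets
$$P_i=C_i\cap K_i,\qquad Q_i=C_i\sm K_i,$$
called the {\em halves} of $C_i$, satisfy:
\begin{enumerate}[(i)]
\item $K_{i+1}=\dn P_i$ or $K_{i+1}=\dn Q_i$, whenever $i+1<N$;
\item $C_j\se\dn P_i\cap\dn Q_i$, whenever $i+2\leq j<N$.
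\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:signal}
If $N<\id L$, then $X_L$ contains a signal of length $N$.
\end{lemma}
\begin{proof}
Take $\vf$ with $d=\id_L\vf>N$. Consider the canonical valuation, and let $\clA$ be the lattice generated by the values of the variables of $\vf$. For a lattice $\clB\supseteq\clA$, put
$$\mu(\clB)=\min\{t\mid\fs{\vf}\in\clB^{(t)}\}.$$
By \eqref{eq:depth}, $\mu(\clA)=d$. Enlarging a lattice does not increase $\mu$, and $\mu(\clB^+)=\mu(\clB)-1$ whenever $\mu(\clB)>0$.

Suppose that a lattice $\clB'$ is generated by $\clB\cup\clK$, and $\mu(\clB')<\mu(\clB)$. Adding the members of $\clK$ to $\clB$ one by one until $\mu$ first drops, we find
\begin{equation}\label{eq:hybrid}
\text{a lattice $\clC\supseteq\clB$ and a set $K\in\clK$ such that $\mu(\clC[K])<\mu(\clC)=\mu(\clB)$.}
\end{equation}

For $i\leq N$, we construct lattices $\clA_i$ and downsets $K_i$ such that
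$$K_i\in\clA_i^+,\qquad \mu(\clA_i[K_i])<\mu(\clA_i)=d-i.$$
For $i=0$, apply \eqref{eq:hybrid} to $\clA\se\clA^+$. Suppose that $\clA_i$ and $K_i$ are given and $i<N$. Then $\mu(\clA_i^+)=d-i-1>0$, while $\mu(\clA_i[K_i]^+)\leq d-i-2$. The lattice $\clA_i[K_i]^+$ is generated by $\clA_i^+$ and the sets $\dn(C\cap K_i)$, $\dn(C\sm K_i)$, where $C$ ranges over the cells of $\clA_i$ that meet both $K_i$ and its complement. So \eqref{eq:hybrid} gives a lattice $\clA_{i+1}\supseteq\clA_i^+$, such a cell $C_i$, and
$$K_{i+1}\in\{\dn(C_i\cap K_i),\ \dn(C_i\sm K_i)\}$$
with $\mu(\clA_{i+1}[K_{i+1}])<\mu(\clA_{i+1})=d-i-1$. Since $\clA_i[K_i]\se\clA_i^+\se\clA_{i+1}$, we have
\begin{equation}\label{eq:halves}
\dn P_i,\ \dn Q_i\in\clA_{i+1}^+.
\end{equation}
In particular, $K_{i+1}\in\clA_{i+1}^+$. This completes the construction. All halves are non-empty, and (i) holds.

It remains to check (ii). The cell $C_{i+1}$ of $\clA_{i+1}$ meets $K_{i+1}$, and $K_{i+1}\se\dn C_i\in\clA_{i+1}$. Hence $C_{i+1}\se\dn C_i$. Let $V,V'$ be the halves of $C_i$, with $K_{i+1}=\dn V$. Then $P_{i+1}\se\dn V$ and $Q_{i+1}\se\dn V'$. Iterating, we see that for $j>i$, each of $\dn P_i$ and $\dn Q_i$ includes a half of $C_j$. If $j\geq i+2$, these two downsets belong to $\clA_j$ by \eqref{eq:halves}, and so they include the whole cell $C_j$.
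\end{proof}

\subsection{Threads}

\begin{definition}
A {\em thread} in a rooted Esakia space is a sequence $(W_i)_{i<\omega}$ of non-empty clopen sets such that:
\begin{enumerate}
\item[(T1)] every non-empty downset includes all but finitely many $W_i$;
\item[(T2)] if $W_{i+1}$ meets $\dn W_i$, then $W_i\cup W_{i+1}$ is convex and $W_{i+2}$ does not meet $\dn W_{i+1}$.
\end{enumerate}
\end{definition}

We obtain (T1) by passing to a subspace.

\begin{lemma}\label{lem:local}
Let $H_0\supseteq H_1\supseteq\dots$ be non-empty downsets in an Esakia space. There is a point $r\in\bigcap_k H_k$ such that every non-empty downset of the space $\up r$ includes $H_k\cap\up r$ for some $k$.
\end{lemma}
\begin{proof}
The set $\bigcap_k H_k$ is closed, and it is non-empty by compactness. Let $r$ be a maximal point of it. Then $\bigcap_k(H_k\cap\up r)=\{r\}$. A non-empty downset of $\up r$ is open and contains $r$, so the claim follows by compactness.
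\end{proof}

\begin{proposition}\label{prop:thread-a}
Suppose that for each $N<\omega$, some $L$-space contains a signal of length $N$. Then some rooted $L$-space contains a thread. In particular, this is so if $\id L=\omega$.
\end{proposition}
\begin{proof}
Write each $C_i$ as a difference of two downsets. Name the complements of these downsets and of $K_i$ by constants. Then the complements of $\dn P_i$ and $\dn Q_i$ are given by Heyting terms, and each requirement of Definition \ref{def:signal} is a quantifier-free sentence about the algebra of clopen upsets. By the compactness theorem of first-order logic and duality, some $L$-space contains a signal of length $\omega$.

The downset $H_k=\bigcap_{i\leq k}(\dn P_i\cap\dn Q_i)$ includes $C_j$ for all $j\geq k+2$. Take $r$ as in Lemma \ref{lem:local}, and restrict all sets to $\up r$. All halves remain non-empty, since $r\in\dn P_i\cap\dn Q_i$. So we obtain a signal in $\up r$, and now every non-empty downset includes all but finitely many $C_j$.

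Let the $i$-th {\em block} be the sequence $(Q_i)$ if $K_{i+1}=\dn Q_i$, and $(Q_i,P_i)$ otherwise. The concatenation of the blocks satisfies (T1). The last set of the $i$-th block generates the downset $K_{i+1}$, and the next block begins with $Q_{i+1}$, which is disjoint from $K_{i+1}$. The union of a block with two members is the convex set $C_i$. So (T2) holds.

The last statement follows from Lemma \ref{lem:signal}.
\end{proof}

\begin{proposition}\label{prop:thread-b}
If $L$ contains none of the formulas $S_n$, then some rooted $L$-space contains a thread.
\end{proposition}
\begin{proof}
Under the canonical valuation, put $D_n=\fs{S_n}$ and $F_n=\fs{\beta_n}$. For $n>0$, put $E_n=\fs{\alpha_n}$ and $K_n=\fs{p_n}\cap F_{n-1}$. Since $D_{n-1}\se F_{n-1}$, we have
$$D_n=E_n\cap F_n,\qquad F_n=\dn(D_{n-1}\sm K_n),\qquad E_n=\dn(K_n\sm F_n).$$
So $D_n\se F_n\se D_{n-1}$ and $E_n\se K_n\se F_{n-1}$. All $D_n$ are non-empty. Apply Lemma \ref{lem:local} to them, and restrict the valuation to $\up r$. The displayed equalities are preserved, all $D_n$ remain non-empty, and every non-empty downset includes some $D_n$.

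For $n>0$, let the $n$-th block be
$$(E_{n+1}\sm E_n)\ \text{ if }E_{n+1}\not\se E_n,\qquad\text{and}\qquad (F_n\sm E_n,\ D_n\sm F_{n+1})\ \text{ otherwise.}$$
In the second case both sets are non-empty as well: the first includes $D_{n-1}\sm K_n$, and the second includes $K_{n+1}\sm F_{n+1}$, because $E_{n+1}\se D_n$. Their union is the convex set $F_n\sm F_{n+1}$.

In either case, the block begins with a set disjoint from $E_n$. It ends with a subset of $E_{n+1}$, since $D_n\sm F_{n+1}\se K_{n+1}\sm F_{n+1}$. Its members are included in $F_n\se D_{n-1}$. Hence the concatenation of the blocks is a thread.
\end{proof}

\subsection{Rungs}
In this subsection, $X$ is a rooted Esakia space. For downsets $T$ and $D$, we write $T\ll D$, if $T\se D$ and $T\cap\max D=\emp$. For $T\se D$, this is equivalent to $D=\dn(D\sm T)$. Note that $T\ll D$ implies $T\ll X$.

\begin{definition}
A {\em rung} is a pair $(E,F)$ of non-empty downsets such that $E\cap F\ll E$ and $E\cap F\ll F$. A rung $(E',F')$ is
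\begin{itemize}
\item a {\em $1$-successor} of $(E,F)$, if $E'\cup F'=E\cap F$;
\item a {\em $0$-successor} of $(E,F)$, if $F'=E\cap F$ and $E'\ll F$.
\end{itemize}
For a word $v=v_1\dots v_m$, a {\em $v$-sequence} is a sequence of rungs $(E_i,F_i)_{0\leq i\leq m}$ in which $(E_i,F_i)$ is a $v_i$-successor of $(E_{i-1},F_{i-1})$ for each $i>0$.
\end{definition}

For a rung $(E,F)$, the set $E\cap F$ contains the root, and $\max(E\cup F)$ is the disjoint union of $\max E$ and $\max F$. By \eqref{eq:ladder}, the pairs $(\dn a_i,\dn b_i)$ form a $v$-sequence in $\Lambda_v$. Conversely, we have:

\begin{lemma}\label{lem:image}
If $X$ contains a $v$-sequence with $E_0\cup F_0\ll X$, then every formula valid in $X$ is valid in $\Lambda_v$.
\end{lemma}
\begin{proof}
Let $m=|v|$. Put $G_i=E_i\cup F_i$ for $i\leq m$, and $G_{m+1}=E_m\cap F_m$. For both kinds of successors, and also for $i=m$, we have $E_i\cap F_i\se G_{i+1}\ll F_i$. Hence the sets
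$$X\sm G_0,\qquad E_i\sm F_i,\qquad F_i\sm G_{i+1},\qquad G_{m+1}\qquad(i\leq m)$$
are non-empty and form a clopen partition of $X$. Let $\pi:X\to\Lambda_v$ send them to $\mathbf t$, $a_i$, $b_i$, $\mathbf r$, respectively. Their downward closures are $X$, $E_i$, $F_i$, $G_{m+1}$.

The set $G_{i+1}$ is the preimage of the set consisting of $\mathbf r$ and all points of level greater than $i$. So $F_i=\pi^{-1}(\dn b_i)$. The set $E_i\cap F_i$ is $F_{i+1}$ if $i<m$ and $v_{i+1}=0$, and is $G_{i+1}$ otherwise. So $E_i=\pi^{-1}(\dn a_i)$ by \eqref{eq:ladder}. Thus $\dn\pi^{-1}(x)=\pi^{-1}(\dn x)$ for all $x\in\Lambda_v$.

It follows that $\pi^{-1}$ commutes with $\dn$, as well as with the Boolean operations. Since $\pi$ is onto, the preimage of a valuation refuting a formula in $\Lambda_v$ refutes it in $X$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $D$ and $K$ be downsets such that $K$ meets $\max D$ and $D\not\se K$. Then there is a rung $(E,F)$ with $E\cup F=D$ and $E\se K$.
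\end{lemma}
\begin{proof}
Put $F=\dn(D\sm K)$ and $E=\dn(D\sm F)$. Then $E\cup F=D$, and $E\se K$, because $D\sm F\se K$. The set $F$ is non-empty, since $D\not\se K$. The set $E$ is non-empty, since it includes $K\cap\max D$. Finally, $\max E\se D\sm F$ and $\max F\se D\sm K\se D\sm E$.
\end{proof}

\subsection{Building a ladder along a thread}\label{sec:proof}
Fix a thread $(W_i)_{i<\omega}$ in a rooted space $X$. Call a downset $D$ {\em low}, if it is non-empty and disjoint from some $W_i$. By (T1), there is a largest such $i$; we denote it by $\ell(D)$.

A rung need not have a successor. The next condition will guarantee that it does.

\begin{definition}
A rung $(E,F)$ is {\em good}, if $E\cap F$ is low, and for $l=\ell(E\cap F)$,
$$E\cap F\se\dn W_l,\quad\text{or}\quad W_l\text{ meets some downset }T\ll F.$$
\end{definition}

\begin{lemma}[Step lemma]\label{lem:step}
Let $D$ be a low downset, $l=\ell(D)$, and let $Z$ be a non-empty clopen subset of $W_l$. Then there is a good rung $(E,F)$ such that
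\begin{enumerate}[(i)]
\item $E\cup F=D$, or
\item $D\not\se\dn W_l$ and $(E,F)=(\dn Z,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a rung satisfying (i) or (ii) a {\em candidate}. For every candidate, $E\cap F\ll D$.

\smallskip
First we show that candidates exist.

Suppose that $D\not\se\dn W_l$. If $\dn Z$ meets $\max D$, apply Lemma \ref{lem:split} with $K=\dn Z$. Otherwise $(\dn Z,D)$ is a rung, because $Z\cap D=\emp$. So we have:
\begin{equation}\label{eq:cand}
\text{if $D\not\se\dn W_l$, then there is a candidate with $E\se\dn W_l$.}
\end{equation}

Now suppose that $D\se\dn W_l$. By the choice of $l$, both $W_{l+1}$ and $W_{l+2}$ meet $D$. In particular, $W_{l+1}$ meets $\dn W_l$. By (T2), $W_l\cup W_{l+1}$ is convex and $W_{l+2}$ does not meet $\dn W_{l+1}$. Hence $D\not\se\dn W_{l+1}$. Choose $x\leq y\leq z$ with $x\in W_{l+1}\cap D$, $y\in\max D$, $z\in W_l$. By convexity, $y\in W_l\cup W_{l+1}$. Since $W_l\cap D=\emp$, we get $y\in W_{l+1}$. So Lemma \ref{lem:split} with $K=\dn W_{l+1}$ gives a candidate.

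\smallskip
Next we choose a suitable candidate. Let $s$ be the largest index such that
\begin{equation}\label{eq:s}
W_s\cap T=\emp\ \text{ for every downset }T\ll D.
\end{equation}
It exists: $l$ has this property, and by (T1), applied to $E\cap F$ for any candidate, only finitely many indices do. We claim that there is a candidate with
\begin{equation}\label{eq:under}
E\cap F\se\dn W_s.
\end{equation}
If $D\se\dn W_s$, any candidate will do. Assume that $D\not\se\dn W_s$. If $s=l$, use \eqref{eq:cand}. If $s>l$, then $W_s$ meets $D$, and so it meets $K=\dn(W_s\cap D)$. By \eqref{eq:s}, $K$ meets $\max D$. Now Lemma \ref{lem:split} gives a candidate with $E\se K\se\dn W_s$.

\smallskip
Finally, take a candidate satisfying \eqref{eq:under}. By \eqref{eq:s}, $E\cap F$ is disjoint from $W_s$. So it is low, and $l'=\ell(E\cap F)\geq s$. If $l'=s$, the rung is good by \eqref{eq:under}. If $l'>s$, then $W_{l'}$ meets some downset $T\ll D$. In case (ii), $F=D$, and the rung is good. In case (i), we have $T\cap E\ll E$ and $T\cap F\ll F$, and $W_{l'}$ meets one of these two downsets. So one of the candidates $(E,F)$, $(F,E)$ is good.
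\end{proof}

\begin{proposition}\label{prop:ladders}
If a rooted $L$-space contains a thread, then $\Lad L$ is infinite.
\end{proposition}
\begin{proof}
By (T2), one of $\dn W_0$, $\dn W_1$ is low. So a good rung exists by the Step lemma.

Every good rung $(E,F)$ has a good successor. Indeed, put $D=E\cap F$ and $l=\ell(D)$. If $D\se\dn W_l$, the Step lemma with $Z=W_l$ gives a good $1$-successor. Otherwise, $W_l$ meets some $T\ll F$, and we take $Z=W_l\cap T$. Then $\dn Z\ll F$. So the Step lemma gives a good $1$-successor in case (i), and a good $0$-successor in case (ii).

We obtain an infinite sequence of rungs, in which each rung is followed by a successor. Every rung $(E,F)$ in it except possibly the first satisfies $E\cup F\ll X$. By Lemma \ref{lem:image}, $\Lad L$ contains words of all lengths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lower}, (a) implies (c). By Proposition \ref{prop:Sn}, (b) implies (c). If (a) or (b) fails, then some rooted $L$-space contains a thread, by Proposition \ref{prop:thread-a} or \ref{prop:thread-b}, respectively. Then (c) fails by Proposition \ref{prop:ladders}.
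\end{proof}

\section{Maximal logics of infinite implication depth}\label{sec:max}

Maximal logics of infinite implication depth are called {\em pre-uniformly locally tabular} in \cite{Alm}. To describe them, we need to compare the logics of different ladders.

\subsection{Formulas for factors}
A {\em factor} of a word is a block of its consecutive letters.

\begin{lemma}\label{lem:rigid}
If $v$ is a factor of $u$, then $\Lambda_u$ contains a $v$-sequence with $E_0\cup F_0\ll\Lambda_u$. Conversely, if $\up x$ contains a $v$-sequence for some $x\in\Lambda_u$, then $v$ is a factor of $u$.
\end{lemma}
\begin{proof}
If $v=u_{j+1}\dots u_{j+m}$, take the rungs $(\dn a_{j+i},\dn b_{j+i})$, $i\leq m$.

For the converse, note that $\up x$ contains a rung, and so is not a chain. Hence it is $\Lambda_w$ for a prefix $w$ of $u$, possibly with one more point below the root. We work in this poset. Its width is two, so every rung has the form $(\dn y,\dn z)$ with $y,z$ incomparable. Thus $\{y,z\}$ is either $\{a_i,b_i\}$, or $\{a_{i-1},a_i\}$ with $w_i=0$. In both cases we say that the rung has level $i$, and we have $\dn y\cap\dn z=\dn a_i\cap\dn b_i$. Denote this set by $D$.

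If $i=|w|$, the points of $D$ are comparable with all points, and the rung has no successors. Let $i<|w|$. If $w_{i+1}=1$, then $\max D=\{a_{i+1},b_{i+1}\}$. So there are no $0$-successors, and every $1$-successor has level $i+1$. If $w_{i+1}=0$, then $D=\dn b_{i+1}$. So there are no $1$-successors, and every $0$-successor has level $i+1$, since $a_{i+1}$ is the only point incomparable with $b_{i+1}$. Hence, if a $v$-sequence starts at level $j$, then $v=w_{j+1}\dots w_{j+|v|}$.
\end{proof}

By Lemmas \ref{lem:rigid} and \ref{lem:image}, $\Lad L$ is closed under taking factors.

Sequences of rungs can be described by formulas in the style of Jankov (see \cite[Chapter 9]{CZ}). In variables $e_i,f_i$, $0\leq i\leq m$, put
\begin{align*}
\rho&=\textstyle\bigwedge_{i\leq m}\big(((f_i\to e_i)\to e_i)\wedge((e_i\to f_i)\to f_i)\big),\\
\theta_i^1&=(e_i\wedge f_i)\leftrightarrow(e_{i-1}\vee f_{i-1}),\\
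\theta_i^0&=\big(f_i\leftrightarrow(e_{i-1}\vee f_{i-1})\big)\wedge(f_{i-1}\to e_i)\wedge\big((e_i\to f_{i-1})\to f_{i-1}\big).
\end{align*}
A formula $\psi\to\psi'$ is true at $x$ iff $\fs{\psi'}\cap\up x\se\fs{\psi}$. Hence, for $|v|=m$, any valuation, and any point $x$, we have:
\begin{equation}\label{eq:describe}
\begin{gathered}
\text{the pairs $(\fs{e_i}\cap\up x,\ \fs{f_i}\cap\up x)$ form a $v$-sequence in $\up x$ iff}\\
\text{$\rho,\theta_1^{v_1},\dots,\theta_m^{v_m}$ are true at $x$, and $e_m\vee f_m$ is false at $x$.}
\end{gathered}
\end{equation}
Here the last condition ensures that all the downsets are non-empty. Let $\chi_v$ be the formula $\rho\wedge\bigwedge_i\theta_i^{v_i}\to e_m\vee f_m$. By \eqref{eq:describe} and Lemma \ref{lem:rigid},
\begin{equation}\label{eq:chi}
\Lambda_u\nvDash\chi_v\ \text{ iff }\ v\text{ is a factor of }u.
\end{equation}

\subsection{Classification via subshifts}
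A {\em subshift} is a non-empty closed shift-invariant subset $\Sigma$ of $\{0,1\}^{\mathbb Z}$. It is {\em minimal}, if it includes no other subshift. Let $\Fac\Sigma$ be the set of finite factors of its elements. We use the following standard facts, see \cite[Chapters 1 and 2]{Lot}.
\begin{enumerate}
\item $\Sigma'\se\Sigma$ iff $\Fac\Sigma'\se\Fac\Sigma$.
\item Every infinite set of binary words closed under factors includes $\Fac\Sigma$ for a minimal $\Sigma$.
\item If $\Sigma$ is minimal, each word in $\Fac\Sigma$ occurs in each element of $\Sigma$ with bounded gaps.
\item There is a continuum of minimal subshifts (for example, the Sturmian ones).
\end{enumerate}
Let $L_\Sigma$ be the set of formulas valid in all $\Lambda_u$ with $u\in\Fac\Sigma$.

\begin{theorem}\label{thm:max}~
\begin{enumerate}
\item A logic has infinite implication depth iff it is included in $L_\Sigma$ for a minimal subshift $\Sigma$.
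\item The map $\Sigma\mapsto L_\Sigma$ is a bijection between minimal subshifts and maximal logics of infinite implication depth. In particular, there is a continuum of such logics.
\item All logics $L_\Sigma$ are locally tabular.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $\id L=\omega$ iff $\Lad L$ is infinite. This holds iff $\Fac\Sigma\se\Lad L$ for a minimal $\Sigma$, that is, iff $L\se L_\Sigma$ for a minimal $\Sigma$. This proves (1).

If $v\notin\Fac\Sigma$, then by \eqref{eq:chi}, $\chi_v\in L_\Sigma$ and $\Lambda_v\nvDash\chi_v$. So $\Lad L_\Sigma=\Fac\Sigma$. Hence the logics of distinct minimal subshifts are incomparable, and (2) follows from (1).

For (3), consider a valuation of $k$ variables in a ladder $\Lambda_u$. The {\em colour} of a point is the set of variables true at it, and its {\em theory} is the set of true formulas in these variables. Suppose that all points of levels $i-1,\dots,j$ have the same colour. Then $a_i$ has the theory of $b_i$ if $u_i=1$, and of $b_{i-1}$ if $u_i=0$. By induction on the level, every point $x$ of levels $i+1,\dots,j$ has the theory of $b_i$: indeed, $x<b_i$, these points have the same colour, and every point strictly above $x$ has the theory of a point in $\up b_i$.

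The sequence $b_0,b_1,\dots$ splits into at most $k+1$ intervals of constant colour. Since $b_{i+1}<a_i<b_{i-1}$, in each interval all levels except possibly the first and the last consist of points of that colour. So the number of theories is bounded by a function of $k$, independently of $u$. Hence the same is true for the size of $k$-generated subalgebras of the algebras of ladders. By Maltsev's theorem \cite[Section 14, Theorem 3]{Mal}, a class of algebras of a finite signature with such a bound generates a locally finite variety.
\end{proof}

\begin{remark}
The maximal logic found in \cite{Alm} is stated there to be the only one above the Kuznetsov--Ger\v{c}iu logic KG. With the usual definition of KG, as the logic of finite linear sums of one-generated Heyting algebras, this statement has to be amended. If $00$ is not a factor of $u$, then $\Lambda_u$ is a linear sum of singletons, two-element antichains, and copies of $\Lambda_0\sm\{\mathbf t,\mathbf r\}$. The algebras of these posets are one-generated; the last is generated by the upset $\{b_0\}$. So the periodic words with periods $1$ and $01$ already give two different maximal logics above KG.
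\end{remark}

\section{Deciding finite implication depth}\label{sec:dec}

Since there is a continuum of maximal logics, Theorem \ref{thm:max} does not by itself give an algorithm. We obtain one by reading ladders with a finite automaton.

\begin{theorem}\label{thm:dec}
It is decidable whether, for a given formula $\vf$, the logic $\Int+\vf$ has finite implication depth. This problem is coNEXPTIME-complete.
\end{theorem}

By Theorem \ref{thm:main}, it suffices to show that the problem whether $\vf$ is valid in infinitely many ladders is NEXPTIME-complete. This is done in the next two subsections.

\subsection{Upper bound}
Let $\Gamma$ be the set of subformulas of $\vf$, and put $M=2|\Gamma|+1$. Under a valuation in a ladder, the {\em type} of a point is the set of formulas from $\Gamma$ true at it. The type of $x\neq\mathbf t$ is determined by the variables true at $x$ and the intersection of the types of its immediate successors. The only constraint on the valuation at $x$ is that the variables true at $x$ lie in this intersection. The immediate successors of $b_i$ are $a_{i-1}$ and $b_{i-1}$. Those of $a_i$ are the same if $u_i=1$, and only $b_{i-1}$ if $u_i=0$.

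Consider the nondeterministic automaton whose states are pairs of subsets of $\Gamma$, standing for the types of $a_i$ and $b_i$. Its initial states are the possible pairs of types of $a_0$ and $b_0$. On reading $u_i$, it guesses the variables true at $a_i$ and $b_i$ and computes their types. A state is final, if a root refuting $\vf$ can be added below the two points. This automaton is computable in exponential time, and it accepts $u$ iff $\Lambda_u\nvDash\vf$.

\begin{lemma}\label{lem:pieces}
Every accepted word $u$ can be written as $v_1\dots v_k$, where $|v_j|\leq M$ for all $j$, and all words of the form $v_1w_1v_2\dots w_{k-1}v_k$ are accepted.
\end{lemma}
\begin{proof}
Fix an accepting run. The types of $b_0,b_1,\dots$ decrease, so they change at most $|\Gamma|$ times. If $b_{i-1}$ and $b_{i+1}$ have the same type $\tau$, then the $i$-th state is $(\tau,\tau)$. Hence at most $2|\Gamma|$ states with $0<i<|u|$ are not of this form. A reachable state $(\tau,\tau)$ has a loop for each letter: make the variables in $\tau$ true at both new points. Cut $u$ at all such states.
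\end{proof}

\begin{proposition}\label{prop:periodic}
The formula $\vf$ is valid in infinitely many ladders iff there is a word $w$ with $0<|w|\leq 2^M$ such that no power of $w$ is accepted.
\end{proposition}
\begin{proof}
The `if' direction is clear. For the other one, take a minimal subshift $\Sigma$ such that no word in $\Fac\Sigma$ is accepted, and let $\xi\in\Sigma$. There are positions $i<j\leq i+2^M$ at which the same factor of length $M$ begins in $\xi$. Put $w=\xi_i\dots\xi_{j-1}$. Then every factor of length at most $M$ of a power of $w$ is a factor of $\xi$.

Suppose that a power of $w$ is accepted, and write it as $v_1\dots v_k$ by Lemma \ref{lem:pieces}. Each of $v_1,\dots,v_k$ occurs in $\xi$ with bounded gaps. So $\xi$ has a factor of the form $v_1w_1v_2\dots w_{k-1}v_k$. This factor is accepted, which is a contradiction.
\end{proof}

Whether some power of a given $w$ is accepted is a reachability problem in the product of the automaton with a cycle of length $|w|$. So the condition of Proposition \ref{prop:periodic} can be checked in nondeterministic exponential time.

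\subsection{Lower bound}
Let $\Phi(v,v')$ be a Boolean formula whose variables are the letters of two binary words of length $m$. Say that a word $u$ {\em avoids} $\Phi$, if $\Phi(v,v')$ is false for all factors $v,v'$ of $u$ of length $m$.

\begin{lemma}\label{lem:avoid}
From $\Phi$, one can compute in time polynomial in $m$ and the size of $\Phi$ a formula $\vf$ such that for all $u$, we have $\Lambda_u\vDash\vf$ iff $u$ avoids $\Phi$.
\end{lemma}
\begin{proof}
Put $\sigma=\rho\wedge\bigwedge_{i=1}^m(\theta_i^0\vee\theta_i^1)$. Let $\bar\sigma$ and $\bar\theta_i^{c}$ be the copies of $\sigma$ and $\theta_i^c$ in new variables $\bar e_i,\bar f_i$. Write $\Phi$ as a combination, by $\wedge$ and $\vee$, of the conditions $v_i=c$ and $v_i'=c$, where $c\in\{0,1\}$. Replace these conditions with $\theta_i^c$ and $\bar\theta_i^c$, respectively, and denote the result by $\Phi^*$. Let $\vf$ be
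$$\sigma\wedge\bar\sigma\wedge\Phi^*\to e_m\vee f_m\vee\bar e_m\vee\bar f_m.$$

Suppose that the premise is true and the conclusion is false at a point $x$ of $\Lambda_u$. By \eqref{eq:describe}, the two groups of variables give a $v$-sequence and a $v'$-sequence in $\up x$ for some $v,v'$. A rung $(E',F')$ cannot be both a $0$- and a $1$-successor of the same rung, since this would give $E'\se F'$. So $\theta_i^c$ is true at $x$ iff $v_i=c$, and likewise for $v'$. Hence $\Phi(v,v')$ holds. By Lemma \ref{lem:rigid}, $v$ and $v'$ are factors of $u$.

Conversely, let $v,v'$ be factors of $u$ satisfying $\Phi$. By Lemma \ref{lem:rigid}, $\Lambda_u$ contains a $v$-sequence and a $v'$-sequence. Taking them as the values of the two groups of variables, we refute $\vf$ at the root.
\end{proof}

We use the following NEXPTIME-complete problem (see, e.g., \cite{vEB}). Given a finite set of tiles with horizontal and vertical compatibility relations, a distinguished tile, and a number $k$ in unary, decide whether the $2^k\times2^k$ square has a tiling with the distinguished tile at the origin.

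A {\em record} is a position in the square together with a tile, which must be the distinguished one if the position is the origin. Write records as binary words $c_1\dots c_h$ of the same polynomial length, with the coordinates in binary. The {\em code} of a record is the word $11\,0c_1\,0c_2\dots0c_h\,0$. In a concatenation of codes, $11$ occurs only at the beginnings of codes. Order the positions lexicographically and cyclically. Let $m$ be twice the length of a code, and let $\Phi(v,v')$ say that one of the following holds:
\begin{enumerate}
\item $11$ does not occur in $v$;
\item $v$ begins with $11$, but does not consist of the codes of two records with consecutive positions;
\item $v$ and $v'$ begin with the codes of records that put incompatible tiles on adjacent positions.
\end{enumerate}
Such a Boolean formula can be constructed in polynomial time.

Given a tiling, list the codes of its records in order. All powers of the resulting word avoid $\Phi$. Conversely, let a sufficiently long word avoid $\Phi$. By (1) and (2), it contains $4^k+1$ successive codes with consecutive positions. The first $4^k$ of them assign a tile to each position, and by (3) this is a tiling. By Lemma \ref{lem:avoid}, a tiling exists iff the corresponding formula $\vf$ is valid in infinitely many ladders. This completes the proof of Theorem \ref{thm:dec}.

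\subsection{Computing a bound on the depth}
If $L=\Int+\vf$ has finite implication depth, then an upper bound on $\id L$ can be computed from $\vf$. Indeed, by Theorem \ref{thm:main} and Propositions \ref{prop:thread-a} and \ref{prop:ladders}, for some $N$ no $L$-space contains a signal of length $N$. This is a first-order consequence of finitely many identities, so such an $N$ can be found by enumerating proofs. By Lemma \ref{lem:signal}, $\id L\leq N$.

Since we used compactness, this gives no explicit estimate. For transitive modal logics, the modal depth is bounded by a linear function of the height \cite{Sheh,Shap}.

\begin{problem}
How fast does $\id(\Int+S_n)$ grow with $n$?
\end{problem}

\end{document}
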